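\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Polynomial multiple recurrence in linear groups]{Polynomial multiple recurrence in quasi-random linear groups of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bergelson and Tao used hypergraph removal to show that a subset of $G^k$ of density $\alpha$ contains a positive proportion of all $k$-dimensional corners, for any finite group $G$. For Abelian groups this proportion need not be polynomial in $\alpha$, even when $k=2$. We prove that it is polynomial for $G=\SL_N(q)$, whenever $N\geq k$ is fixed and $q$ is large, and that the bound then holds for almost every side of the corner. The same method shows that interleaved products of length two mix for up to $N$ parties in these groups.
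\end{abstract}

\maketitle

Let $G$ be a finite group and let $k\geq 2$. For $E\subseteq G^k$ and $g\in G$, the density of \emph{corners of side $g$} in $E$ is
\[c_E(g):=\sfE_{z\in G^k}\prod_{i=0}^k 1_E(gz_1,\dots,gz_i,z_{i+1},\dots,z_k),\]
where $\sfE$ denotes a uniform average. Recall from Gowers~\cite{Gow08} that $G$ is \emph{$D$-quasi-random} if each of its non-trivial irreducible representations has dimension at least $D$. For large $q$, the group $\SL_N(q)$ has this property with $D=(q-1)/2$. Our main result is a multidimensional Szemer\'edi theorem for these groups in which the number of configurations is polynomial in the density.

\begin{thm}\label{thm:main}
Let $N\geq k\geq 2$, let $\eps>0$, and put $C:=2^{2^{k+1}}$. If $q$ is a sufficiently large prime power, $G=\SL_N(q)$, and $E\subseteq G^k$ has density $\alpha$, then
\[c_E(g)\geq \alpha^C-\eps\]
for all but at most $\eps|G|$ elements $g\in G$.
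\end{thm}

\begin{cor}\label{cor:classical}
The same holds for the simple symplectic, orthogonal and unitary groups of any fixed dimension and of Witt index at least $k$, with an exponent that depends only on the dimension.
\end{cor}

Bergelson and Tao~\cite{BerTao14} proved that $\sfE_g c_E(g)$ is bounded below in terms of $\alpha$ and $k$ in every finite group. Their constant comes from the hypergraph removal lemma. In that generality it cannot be a power of $\alpha$: Behrend's construction~\cite{Beh46} rules this out in cyclic groups when $k=2$. When $k=3$, a polynomial bound fails over the integers even for the most popular non-zero side~\cite{SSZ21}.

The case $k=2$ over quasi-random groups is much better understood. The equidistribution theorem of~\cite{BerTao14} for $(g,x,gx,xg)$, made effective by Austin~\cite{Aus15}, concerns a projection of the two-dimensional corner. For the corner itself, the lower bound $\alpha^4-\eps$ for most $g$ is proved in~\cite{Aus16,BRZK17}, in parallel with an ergodic theorem of Chu~\cite{Chu11}. Quasi-polynomial bounds for sets without two-dimensional corners are given in~\cite{JLLOS25}. I know of no published polynomial lower bound for any $k\geq3$.

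The estimate behind Theorem~\ref{thm:main} also applies to the interleaved products of Gowers and Viola~\cite{GowVio19}. They proved mixing for $k$ parties in $\SL_2(q)$ when each party holds a number of group elements that is exponential in $k$. One element each is never enough. We show that two are enough in $\SL_N(q)$ if $N\geq k$.

\begin{thm}\label{thm:inter}
Let $N\geq k\geq 2$ and $G=\SL_N(q)$. Let $F_1,\dots,F_k:G^k\times G^k\to[-1,1]$ be functions such that $F_i(x,y)$ does not depend on $(x_i,y_i)$. Then for every $g\in G$,
\[\sfE\Big(\prod_i F_i(x,y)\ \Big|\ x_1\cdots x_k\,y_1\cdots y_k=g\Big)=\sfE\prod_i F_i(x,y)+o(1)\]
as $q\to\infty$, uniformly in $g$ and the $F_i$.
\end{thm}

These results have two limitations. They say nothing when $k>N$, so they do not settle the problem for all quasi-random groups. Also, the proofs use ultraproducts, so unlike those of~\cite{Aus15,GowVio19} they give no rate in $q$.

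Theorem~\ref{thm:main} amounts to comparing the uniform measure on $G^{k+1}$ with the uniform measure on the solutions of $y_0\cdots y_k=1$. We encode the relevant sets by one random label for each proper subset of the variables, as in Elek and Szegedy~\cite{EleSze12}. We then make the labels independent one at a time. Each step at worst squares the probability that we wish to bound below, provided the label being treated is already independent of all those that can appear together with it. The estimate that supplies this independence is Corollary~\ref{cor:cut}, and most of the work goes into its proof.

The natural changes of variable for that estimate do not commute. We therefore take them from a torus, and must then pass from the torus back to the whole group. Three known ideas are used here: Tao's reduction to Borel subgroups~\cite{Tao13}, the concatenation of Tao and Ziegler~\cite{TaoZie16}, and the degree lowering of Peluse and Prendiville~\cite{Pel19,PelPre24}. The versions that we need are proved below. The hypothesis $k\leq N$ enters because the complete graph on $N$ vertices stays connected when $N-2$ edges are deleted.

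\vspace{7pt}

We work in an ultraproduct along a sequence of prime powers tending to infinity, with $N$ fixed. Unless they are called finite, all spaces, groups, subgroups and actions are ultraproducts of finite ones. Thus $\bbF$ is an ultraproduct of finite fields and $G=\SL_N(\bbF)$. Spaces carry their Loeb probability measures, for which Fubini's Theorem holds (see~\cite{BerTao14,EleSze12}). Functions on them are real, bounded and measurable, and null sets are ignored. Each such function is the ultralimit of a uniformly bounded sequence of functions on the finite spaces. If a group $H$ acts, then $P_H$ denotes averaging over $H$.

We often use the following fact: if $W(\,\cdot\,,s)$ is measurable with respect to a $\sigma$-algebra $\cY$ for almost every $s$, then so is $\sfE_sW(\,\cdot\,,s)$. Indeed, by Fubini's Theorem this average is orthogonal to $L^2(\cY)^\perp$.

Let $F(y,t_1,\dots,t_d)$ be a function on a product space, with $y$ regarded as a parameter. Put
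\[\Delta F(y,t^0,t^1):=\prod_{\omega\in\{0,1\}^d}F(y,t_1^{\omega_1},\dots,t_d^{\omega_d}),\qquad \|F\|_\square^{2^d}:=\sfE\,\Delta F.\]
Let $\cL$ be the $\sigma$-algebra generated by the functions that omit at least one of the variables $t_i$. The Gowers--Cauchy--Schwarz Inequality gives $|\sfE\,F\psi_1\cdots\psi_d|\leq\|F\|_\square$ if $|\psi_i|\leq1$ and $\psi_i$ omits $t_i$. Conversely, $\sfE\,\Delta F$ is the inner product of $F$ with an $\cL$-measurable function. Hence
\begin{equation}\label{eq:box}
\|F\|_\square=0\quad\Longleftrightarrow\quad \sfE(F\,|\,\cL)=0.
\end{equation}

Now let $\cH=(H_1,\dots,H_d)$ be a list of groups acting on a space $X$, such that the actions of different entries commute. An Abelian group may be repeated, and $H^{[M]}$ stands for $M$ copies of $H$. Let $\pi(x,t):=t_1\cdots t_dx$ for $t_i\in H_i$, and put $\|f\|_\cH:=\|f\circ\pi\|_\square$. Let $Z(\cH)$ be the $\sigma$-algebra of sets whose pre-images under $\pi$ lie in $\cL$. We write $f\in Z(\cH)$ if $f$ is measurable with respect to it. If one more group $H$ is appended, then
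\begin{equation}\label{eq:append}
\|f\|_{\cH,H}^{2^{d+1}}=\|P_H\Delta(f\circ\pi)\|_2^2,
\end{equation}
where $H$ acts on the coordinate in $X$. The next lemma is a form of the basic theory of Host's box seminorms~\cite{Hos09}.

\begin{lem}\label{lem:Z}
The following hold.
\begin{itemize}
\item[(i)] $\|f\|_\cH=0$ if and only if $\sfE(f\,|\,Z(\cH))=0$.
\item[(ii)] Appending an entry, or replacing an entry by a subgroup, can only increase $\|\cdot\|_\cH$ and $Z(\cH)$.
\item[(iii)] Conditional expectation onto $Z(\cH)$ commutes with pulling back by a measure-preserving equivariant map. It also commutes with any bijection of $X$ that normalizes the action of each $H_i$.
\item[(iv)] If $\cY$ is a $\sigma$-algebra invariant under every $H_i$, and $f$ is $\cY$-measurable, then so is $\sfE(f\,|\,Z(\cH))$.
\end{itemize}
\end{lem}

\begin{proof}
Define
\[f^*(x):=\sfE_{s_i\in H_i}\prod_{\omega\neq0}f(s^\omega x),\qquad\hbox{where}\ s^\omega:=\prod_{i:\,\omega_i=1}s_i.\]
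Then $\langle f,f^*\rangle=\|f\|_\cH^{2^d}$. Substituting $s_i=t_i't_i^{-1}$ shows that $f^*\circ\pi$ is $\cL$-measurable, so $f^*\in Z(\cH)$. With~(\ref{eq:box}), this gives (i). Part (ii) follows from (i) and~(\ref{eq:append}). The maps in (iii) preserve both the seminorm and membership of $Z(\cH)$, so (iii) also follows from (i). For (iv), let $w:=f-\sfE(f\,|\,\cY\cap Z(\cH))$. Then $w^*$ is measurable with respect to $\cY\cap Z(\cH)$, so $\langle w,w^*\rangle=0$, and (i) applies.
\end{proof}

Say that subgroups $S,S'\leq S''$ \emph{join to} $S''$ if $P_SP_{S'}=P_{S''}$ in every action of $S''$. This holds if the corresponding differences of operators on the finite regular representations tend to zero in norm. In particular, it holds if $S''=SS'$.

\begin{lem}\label{lem:join}
Suppose that $S$ and $S'$ join to $S''$, and that the action of $S''$ commutes with a list $\cR$. Then
\[Z(\cR,S)\cap Z(\cR,S')\subseteq Z(\cR,S'').\]
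\end{lem}

\begin{proof}
This is clear if $\cR$ is empty, so let $\cR=(H_1,\dots,H_d)$ with $d\geq 1$. By Lemma~\ref{lem:Z}(iii), we may replace $X$ with $X\times S''$ and so assume that $S''$ acts freely. On $X\times\prod_iH_i$, let $\cM_S$ be generated by $\cL$ and the $S$-invariant sets, and define $\cM_{S'}$ and $\cM_{S''}$ likewise.

A transversal identifies $X$ with $X_0\times S$, and then $\cM_S$ is the $\sigma$-algebra in~(\ref{eq:box}) for the $d+1$ variables in $S,H_1,\dots,H_d$. Pulling back by $(x,s,t)\mapsto(sx,t)$ preserves the box seminorm in those variables, and sends $\cM_S$ into the corresponding $\sigma$-algebra on $X\times S\times\prod_iH_i$. By~(\ref{eq:box}), it follows that $f\in Z(\cR,S)$ if and only if $f\circ\pi$ is $\cM_S$-measurable. The same holds for $S'$ and $S''$, so we must show that $\cM_S\cap\cM_{S'}\subseteq\cM_{S''}$.

Let $a$ be $S$-invariant with $\sfE(a\,|\,\cM_{S''})=0$, and let $a'$ be $S'$-invariant. Let $\psi=\psi_1\cdots\psi_d$, where $|\psi_i|\leq1$ and $\psi_i$ omits $t_i$. By~(\ref{eq:box}) we have $P_{S''}\Delta a=0$, and hence
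\[|\sfE\,aa'\psi|^{2^d}\leq\langle\Delta a,\Delta a'\rangle=\langle P_S\Delta a,P_{S'}\Delta a'\rangle=\langle P_{S''}\Delta a,\Delta a'\rangle=0.\]
So every such $a\psi$ is orthogonal to $L^2(\cM_{S'})$. Conditional expectation onto $\cM_{S''}$ preserves $S$-invariance, so these functions $a\psi$ together with $L^2(\cM_{S''})$ span a dense subspace of $L^2(\cM_S)$. Since $\cM_{S''}\subseteq\cM_{S'}$, the result follows.
\end{proof}

One consequence is the concatenation theorem of~\cite{TaoZie16}, in the following relative form.

\begin{cor}\label{cor:concat}
Let $\cH_1,\dots,\cH_r$ be non-empty lists of subgroups of an Abelian group whose action commutes with a list $\cQ$. Let $\cH$ list all products $H_1\cdots H_r$ with $H_i$ taken from $\cH_i$. Then $\bigcap_iZ(\cQ,\cH_i)\subseteq Z(\cQ,\cH)$.
\end{cor}

\begin{proof}
It suffices to treat $r=2$. First let $\cH_2$ have a single entry $H'$. A function in $Z(\cQ,H')$ also lies in $Z(\cQ,\cR,H')$ for any further list $\cR$, so Lemma~\ref{lem:join} lets us replace each entry $H$ of $\cH_1$ by $HH'$ in turn. In general, apply this case to each entry of $\cH_2$ in turn, with the other entries included in $\cQ$.
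\end{proof}

For $a\neq b$, let $U_{ab}\leq G$ be the group of elementary matrices with off-diagonal entry in position $(a,b)$.

\begin{lem}\label{lem:gen}
Let $\mathscr{G}$ be a family of subgroups of $G$ that is closed under joins and under passing to subgroups. If it contains $U_{ab}$ and $U_{ba}$ for every edge $\{a,b\}$ of a spanning tree on $\{1,\dots,N\}$, then it contains $G$.
\end{lem}

\begin{proof}
We use three standard estimates over the finite field $\bbF_q$.

First, if $a,b,c$ are distinct, then $U_{ab}$ and $U_{bc}$ join to a Heisenberg group, which contains $U_{ac}$. Indeed, in each non-linear irreducible representation of that group, their fixed unit vectors are a point mass and a constant function on $\bbF_q$. These have inner product of size $q^{-1/2}$. Thus $\mathscr{G}$ contains every $U_{ab}$.

Second, $U_{ab}$ and $U_{ba}$ join to a copy of $\SL_2$. Their cosets form the $q$-regular bipartite graph on two copies of $\bbF_q^2\setminus\{0\}$ defined by $\det(v,w)=1$. Its adjacency matrix $A$ satisfies $AA^{\mathsf T}=qI+J-J'$, where $J$ is the all-ones matrix and $J'$ is the positive semi-definite indicator matrix of parallelism. So the second singular value of $A/q$ is at most $q^{-1/2}$.

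It follows that $\mathscr{G}$ contains the diagonal subgroups of these copies of $\SL_2$. By taking products, it contains the diagonal torus and both triangular groups $B^\pm$.

Finally, $P_{B^+}P_{B^-}$ is convolution by the uniform measure on $B^+B^-$, a set whose density is bounded below. By Plancherel's formula, its norm in a non-trivial irreducible representation is $O(D^{-1/2})$, where $D=(q-1)/2$. So $B^+$ and $B^-$ join to $G$.
\end{proof}

The next two lemmas replace many copies of a torus by a single unipotent group. The first is a variant of Peluse's theorem~\cite{Pel19}, and we prove it by the method of~\cite{PelPre24}.

\begin{lem}\label{lem:Peluse}
For each $r$ there is $c>0$ with the following property. Let $F$ be a finite field, and let $a_0=0,a_1,\dots,a_r$ be $F$-valued functions on a finite probability space. Suppose that each non-trivial $F$-linear combination of $a_1,\dots,a_r$ vanishes with probability at most $\eps$. Then any complex functions $\phi_i$ on $F$ with $|\phi_i|\leq1$ satisfy
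\[\sfE_{t}\,\sfE_{x,\eta\in F}\prod_{i=0}^r\phi_i(x+a_i(t)\eta)=\prod_{i=0}^r\sfE\phi_i+O_r(\eps^c).\]
\end{lem}

\begin{proof}
\emph{Step 1: A twisted statement.}\quad Fix a non-trivial additive character $e$ of $F$. For $\theta=(\theta_{j+1},\dots,\theta_r)$, put $b:=\sum_{i>j}\theta_ia_i$ and
\[\Lambda_j(\phi_0,\dots,\phi_j;\theta):=\sfE_{t,x,\eta}\,e(b\eta)\prod_{i\leq j}\phi_i(x+a_i\eta).\]
We prove by induction on $j$ that $\Lambda_j=1_{\theta=0}\prod_{i\leq j}\sfE\phi_i+O(\eps^{c_j})$ for some $c_j>0$. For $j=0$ this is the hypothesis.

Let $j\geq1$. The formula is exact if $\theta=0$ and $\phi_0,\dots,\phi_{j-1}$ are constant. By multi-linearity, we may therefore assume that $\theta\neq0$ or that $\sfE\phi_i=0$ for some $i<j$. Put
\[\Phi_{t,\eta}(x):=e(b\eta)\prod_{i<j}\phi_i(x+(a_i-a_j)\eta),\qquad\Phi:=\sfE_{t,\eta}\Phi_{t,\eta}.\]
Then $\Lambda_j=\sfE\phi_j\Phi$, and $\sfE\Phi=O(\eps^{c_{j-1}})$ by induction.

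Outside an event of probability $O(\eps)$, the values $a_0,\dots,a_j$ are distinct. In that case $e(b\eta)$ is a character of $x$ times a character of $x-a_j\eta$. The generalized von Neumann inequality for the Gowers norms now gives
\[|\Lambda_j|^2\leq\sfE_{t,x,\eta}\overline{\Phi(x)}\Phi_{t,\eta}(x)\leq\|\Phi\|_{U^{j+1}}+O(\eps).\]
Since $\|\Phi\|_{U^1}=|\sfE\Phi|$, it remains to prove the following for $2\leq s\leq j+1$: if $\|\Phi\|_{U^s}\geq\gamma$, then either $\gamma^{O(1)}\ll\eps^{c_{j-1}}$ or $\|\Phi\|_{U^{s-1}}\gg\gamma^{O(1)}$. Call a quantity \emph{large} if it is $\gg\gamma^{O(1)}$.

\vspace{7pt}

\emph{Step 2: Lowering the degree.}\quad Let $n:=s-2$, and let $\partial_h$ be the iterated multiplicative derivative along $h\in F^n$. By the inverse theorem for $U^2$, there are a set $Q\subseteq F^n$ of large density and frequencies $\xi(h)$ such that $|\sfE_x\partial_h\Phi(x)e(\xi(h)x)|$ is large for $h\in Q$. Extend $\xi$ arbitrarily to $F^n$.

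Average these correlations over $h\in Q$ with suitable phases, and expand the factor $\Phi(x+h_1+\dots+h_n)$ as an average over $(t,\eta)$. Every other factor of $\partial_h\Phi$ omits some $h_l$. The Gowers--Cauchy--Schwarz Inequality in $h$ therefore shows that
\[\sfE_{h^0,h^1}\prod_\omega1_Q(h^\omega)\,\Big|\sfE_{t,x,\eta}\,e(\xi^*x)\prod_\omega\mathcal{C}^{|\omega|}\Phi_{t,\eta}\Big(x+\sum_lh_l^{\omega_l}\Big)\Big|\]
is large. Here $\mathcal{C}$ is complex conjugation, $h^\omega:=(h_l^{\omega_l})_l$, and $\xi^*:=\sum_\omega(-1)^{|\omega|}\xi(h^\omega)$. After the substitution $x\mapsto x+a_j\eta$, the inner average is an instance of $\Lambda_{j-1}$ with $\theta_j=\xi^*$. So, unless the first alternative holds, a large proportion of pairs $(h^0,h^1)$ have $h^0\in Q$ and $\xi^*=0$.

If $n=0$, this says that $|\sfE\Phi|$ is large. Otherwise, fix a suitable $h^1$. On a subset of $Q$ of large density we then have $\xi(h)=\sum_l\xi_l(h)$, where $\xi_l$ omits $h_l$. Hence the left-hand side of
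\begin{align*}
\sfE_h\Big|\sfE_x\partial_h\Phi(x)\,e\Big(x\sum_l\xi_l(h)\Big)\Big|^2&=\sfE_{u,x,h}\,\partial_h\partial_u\Phi(x)\prod_le(u\xi_l(h))\\
&\leq\sfE_u\|\partial_u\Phi\|_{U^n}\leq\|\Phi\|_{U^{n+1}}^2
\end{align*}
is large, and this gives the second alternative.
\end{proof}

\begin{lem}\label{lem:affine}
Let $A$ be an Abelian group and $\chi:A\to\bbF^\times$ a homomorphism with infinite image. Let $U=\{u(c):c\in\bbF\}$ be a copy of $(\bbF,+)$, and form $U\rtimes A$ with $tu(c)t^{-1}=u(\chi(t)c)$. If this group acts on $X$ and $P_Uf=0$, then for every $M$,
\[\|f\|_{(uAu^{-1})^{[M]}}=0\quad\hbox{for almost every}\ u\in U.\]
\end{lem}

\begin{proof}
Let $\phi(x,s,\xi):=f(u(\xi)sx)$ on $X\times A\times\bbF$. This has mean zero in $\xi$. Adjoin a coordinate $\eta\in\bbF$, and let $A$ act on the resulting space by
\[t(x,s,\xi,\eta):=\big(x,\,ts,\,\xi+(\chi(t)-1)\chi(s)\eta,\,\eta\big).\]
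Let $\phi_0:=\sfE(\phi\,|\,Z(A^{[M]}))$ for this action.

Now adjoin another coordinate $c\in\bbF$, and put $w:=\xi-c-\chi(s)\eta$. Define two commuting actions $L$ and $R$ of $A$, both fixing $x$, $c$ and $\eta$, by
\[L_t(s,w):=(ts,\chi(t)w),\qquad R_t(s,w):=(ts,w).\]
The map to $(x,s,\xi,\eta)$ is equivariant for $R$, and the map to $(x,s,\xi,(\xi-c)/\chi(s))$ is equivariant for $L$. By Lemma~\ref{lem:Z}(iii), the functions $\phi_R:=\sfE(\phi\,|\,Z(R^{[M]}))$ and $\phi_L:=\sfE(\phi\,|\,Z(L^{[M]}))$ are the pull-backs of $\phi_0$ under these two maps. The last coordinates of the two maps are independent and uniform given $(x,s,\xi)$. Therefore
\begin{equation}\label{eq:LR}
\|\sfE_\eta\phi_0\|_2^2=\langle\phi_L,\phi_R\rangle=\big\langle\phi,\,\sfE(\phi_R\,|\,Z(L^{[M]}))\big\rangle.
\end{equation}

By Lemma~\ref{lem:Z}(iv), the last conditional expectation lies in both $Z(L^{[M]})$ and $Z(R^{[M]})$. By Corollary~\ref{cor:concat} and Lemma~\ref{lem:Z}(ii), it lies in $Z(W^{[d]})$, where $W_t:=L_tR_t^{-1}$ and $d:=M^2$. The action $W$ fixes $s$, and
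\[\|\phi\|_{W^{[d]}}^{2^d}=\sfE_{x,s}\,\sfE_{t\in A^d}\,\sfE_{\xi,w}\prod_\omega\phi\big(x,s,\xi+(\chi(t^\omega)-1)w\big),\]
where $t^\omega:=\prod_{i:\,\omega_i=1}t_i$. A non-trivial linear combination of the functions $\chi(t^\omega)-1$, $\omega\neq0$, is a non-zero multi-linear polynomial in $\chi(t_1),\dots,\chi(t_d)$. In the finite groups it vanishes with probability at most $d/|\chi(A)|$, which tends to zero. So Lemma~\ref{lem:Peluse} gives $\|\phi\|_{W^{[d]}}=0$.

Thus~(\ref{eq:LR}) vanishes. Since $\phi$ does not depend on $\eta$, we obtain $\|\phi_0\|_2^2=\langle\phi,\sfE_\eta\phi_0\rangle=0$, and so $\|\phi\|_{L^{[M]}}=0$. This is the assertion of the lemma, because $L_t$ moves the point $u(\xi)sx$ by $u(c)tu(-c)$.
\end{proof}

We can now pass from a torus to the whole group. In the next proposition, either $\Gamma=G$ and $T$ is its diagonal torus, or $\Gamma=G\times G$ and $T$ consists of the pairs $(t,t^{-1})$ with $t$ diagonal. The second case is needed only for Theorem~\ref{thm:inter}.

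\begin{prop}\label{prop:torus}
Let $\emptyset\neq J\subseteq\{1,\dots,k\}$ with $|J|<N$, and let $h$ be a function on $\Gamma^J$ with $\|h\|_\square=0$. Then for every $M$, the function
\[h\big((p_{b-1}^{-1}\,t_{b1}\cdots t_{bM}\,p_b)_{b\in J}\big)\]
has box seminorm zero in the $M|J|$ variables $t_{bl}\in T$, with $(p_0,\dots,p_k)\in\Gamma^{k+1}$ as the parameter.
\end{prop}

\begin{proof}
\emph{Step 1: The inductive statement.}\quad For $j\in J$, let $X_j$ be $\Gamma^{k+1}$ with coordinates $(y_1,\dots,y_{j-1},p_{j-1},\dots,p_k)$. Put $y_b:=p_{b-1}^{-1}p_b$ for $b\geq j$, and regard $h=h(y_J)$ as a function on $X_j$. For $H\leq\Gamma$ and $b\in J$, let $H_b$ denote $H$ acting by left multiplication
\begin{itemize}
\item on $y_b$, if $b<j$;
\item on $p_{j-1}$, if $b=j$;
\item on $p_b,\dots,p_k$ simultaneously, if $b>j$.
\end{itemize}
The index $b$ will always lie in $J$. Let $\cQ:=(\Gamma_b)_{b<j}$, let $A:=\{t^m:t\in T\}$ for a positive integer $m$, and let
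\[\cH:=\big(\cQ,(A_b^{[M]})_{b\geq j}\big).\]
We prove by downward induction on $j\in J$ that $\|h\|_\cH=0$ for all $m$ and $M$. The proposition is the case $j=\min J$, $m=1$.

Averaging over $\Gamma_j$ makes $y_j$ uniform and independent of the other coordinates that matter. The inductive hypothesis therefore says that
\begin{equation}\label{eq:IH}
\|h\|_{\cQ,\,\Gamma_j,\,(A_b^{[M]})_{b>j}}=0\quad\hbox{for all}\ m,M.
\end{equation}
When $j=\max J$, this is the assumption that $\|h\|_\square=0$. Fix $m$ and $M$, and let $h_0:=\sfE(h\,|\,Z(\cH))$. We must show that $h_0=0$.

\vspace{7pt}

\emph{Step 2: One root subgroup.}\quad For an edge $\sigma=\{a,a'\}$ of the complete graph on $\{1,\dots,N\}$, let $K^\sigma\leq A$ consist of the elements whose diagonal entries $a$ and $a'$ agree. Let $U$ be $U_{aa'}$ or $U_{a'a}$, in any one factor of $\Gamma$. Then $K^\sigma$ centralizes $U$, and $A$ normalizes $U$ through a character with infinite image. Put
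\[\cR^\sigma:=\big(\cQ,((K^\sigma_b)^{[M]})_{b>j}\big),\qquad\cY:=Z(\cR^\sigma,U_j).\]
We claim that $h_0$ is $\cY$-measurable.

Let $h':=h-\sfE(h\,|\,\cY)$, and let $\pi$ be the map associated with the list $\cR^\sigma$. By~(\ref{eq:append}), $P_{U_j}$ annihilates $\Delta(h'\circ\pi)$. Applying Lemma~\ref{lem:affine} to this function gives
\begin{equation}\label{eq:conj}
\|h'\|_{\cR^\sigma,\,(uAu^{-1})_j^{[M]}}=0\quad\hbox{for almost every}\ u\in U.
\end{equation}
Consider the map that multiplies all of $p_{j-1},\dots,p_k$ on the left by $u$. It fixes $h$ and commutes with $\cR^\sigma$ and $U_j$, so it fixes $h'$. It also conjugates $A_j$ to $(uAu^{-1})_j$. Hence the seminorm in~(\ref{eq:conj}) does not depend on $u$, and so it vanishes for $u=1$.

By Lemma~\ref{lem:Z}(ii), $\|h'\|_\cH=0$. Thus $h_0$ is the conditional expectation of $\sfE(h\,|\,\cY)$ onto $Z(\cH)$. Every entry of $\cH$ normalizes every entry of $(\cR^\sigma,U_j)$, and so preserves $\cY$. The claim now follows from Lemma~\ref{lem:Z}(iv).

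\vspace{7pt}

\emph{Step 3: One spanning tree.}\quad For a spanning tree $\tau$ on $\{1,\dots,N\}$, let $\mathcal{K}^\tau$ list $M$ copies of $K^\sigma_b$ for every $\sigma\in\tau$ and $b>j$. The action $\Gamma_j$ commutes with $\cQ$ and $\mathcal{K}^\tau$. By Lemmas~\ref{lem:Z}(ii) and~\ref{lem:join}, the family
\[\{H\leq\Gamma:\ h_0\in Z(\cQ,H_j,\mathcal{K}^\tau)\}\]
is closed under joins and under passing to subgroups. By Step 2, it contains the root subgroups of all edges of $\tau$. Applying Lemma~\ref{lem:gen} in each factor of $\Gamma$, and joining the factors if there are two, gives
\[h_0\in Z(\cQ,\Gamma_j,\mathcal{K}^\tau)\quad\hbox{for every}\ \tau.\]
If $j=\max J$, then $\mathcal{K}^\tau$ is empty, and~(\ref{eq:IH}) gives $\|h_0\|_2^2=\langle h,h_0\rangle=0$.

\vspace{7pt}

\emph{Step 4: All spanning trees.}\quad Otherwise, apply Corollary~\ref{cor:concat} to the lists $\mathcal{K}^\tau$. It shows that $h_0\in Z(\cQ,\Gamma_j,\mathcal{K})$, where each entry of $\mathcal{K}$ has the form
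\[\prod_\tau K^{\sigma(\tau)}_{b(\tau)}\qquad\hbox{with}\ \sigma(\tau)\in\tau\ \hbox{and}\ b(\tau)>j.\]
The edges $\sigma(\tau)$ meet every spanning tree, so at least $N-1$ of them are distinct. There are at most $|J|-1\leq N-2$ possible indices $b$. Hence each entry contains $(K^\sigma K^{\sigma'})_b$ for some $b>j$ and some distinct edges $\sigma,\sigma'$.

The group $K^\sigma K^{\sigma'}$ contains $A':=\{t^{12}:t\in A\}$. To see this, let $\beta,\beta'$ be roots belonging to the two edges, and consider the cocharacter $\lambda:=2\beta^\vee-\langle\beta',\beta^\vee\rangle\beta'^\vee$. It satisfies $\langle\beta',\lambda\rangle=0$ and $r:=\langle\beta,\lambda\rangle\in\{3,4\}$. For $t\in A$, the element $t':=\lambda(\beta(t))$ lies in $K^{\sigma'}$, and $t^r/t'$ lies in $K^\sigma$.

By Lemma~\ref{lem:Z}(ii), it follows that $h_0\in Z(\cQ,\Gamma_j,((A'_b)^{[M']})_{b>j})$ for some $M'$. Now~(\ref{eq:IH}), with $12m$ and $M'$, gives $\|h_0\|_2^2=\langle h,h_0\rangle=0$.
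\end{proof}

From now on assume that $k\leq N$, and let $V:=\{0,\dots,k\}$. Let $\mu$ be the uniform measure on $G^V$, and let $\nu$ be the uniform measure on the solutions of $y_0\cdots y_k=1$. These agree on sets that depend on only a proper subset of the coordinates.

\begin{cor}\label{cor:cut}
Let $V=I\cup J$ be a partition into non-empty sets. Let $h$ be a function of $y_J$ with $\|h\|_\square=0$, and for $i\in I$, $j\in J$ let $F_{ij}$ be a function that omits both $y_i$ and $y_j$. Then
\[\int h\prod_{i\in I,\,j\in J}F_{ij}\,\mathrm{d}\nu=0.\]
\end{cor}

\begin{proof}
If $|I|=1$, this follows from~(\ref{eq:box}). Otherwise $|J|\leq k-1<N$. Since $\nu$ is invariant under cyclic shifts, we may assume that $0\in I$.

Take elements $t_{ij}$ of the diagonal torus, and put $s_j:=\prod_it_{ij}$ for $j\in J$ and $s_i:=\prod_jt_{ij}^{-1}$ for $i\in I$. Then $s_0\cdots s_k=1$. If $p_0,\dots,p_k$ are uniform and $p_{-1}:=p_k$, it follows that the tuple $y_l:=p_{l-1}^{-1}s_lp_l$ has law $\nu$, for every choice of the $t_{ij}$. In these coordinates $F_{ij}$ omits $t_{ij}$. So the integral is bounded by the box seminorm of $h$ in the variables $t_{ij}$, which vanishes by Proposition~\ref{prop:torus}.
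\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: A change of variables.}\quad In the first two steps $G$ is finite. The formulae $g=y_0\cdots y_k$ and $z_j=(y_j\cdots y_k)^{-1}$ define a bijection $y\mapsto(g,z)$, and $gz_j=y_0\cdots y_{j-1}$. Hence the set
\[F_i:=\{y:\ (gz_1,\dots,gz_i,z_{i+1},\dots,z_k)\in E\}\]
does not depend on $y_i$. If $F:=\bigcap_{i\in V}F_i$, then $c_E(g)$ is the probability of $F$ given that $y_0\cdots y_k=g$. In particular, $\nu(F)=\alpha$ and $\mu(F)=\sfE c_E$.

\vspace{7pt}

\emph{Step 2: Concentration in $g$.}\quad Let $G$ be $D$-quasi-random. For $\psi:G\to[-1,1]$, let $B_n(\psi)$ be the $2^n$-th power of the box norm of $\psi(y_1\cdots y_n)$. Writing $\psi_a(x):=\psi(ax)$, we have
\[B_1(\psi)=(\sfE\psi)^2,\qquad B_n(\psi)=\sfE_{a,b}B_{n-1}(\psi_a\psi_b).\]
Schur orthogonality, as in~\cite[Corollary 3]{Aus15}, gives $\sfE_{a,b}\langle\psi_a,\psi_b\rangle^2\leq(\sfE\psi)^2+D^{-1/2}$. By induction, $B_n(\psi)\leq(\sfE\psi)^2+(n-1)D^{-1/2}$.

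Let $2\psi$ be the sign of $c_E-\sfE c_E$ minus the mean of that sign. Then
\[\sfE|c_E-\sfE c_E|=2\int\psi(y_0\cdots y_k)\prod_i1_{F_i}\,\mathrm{d}\mu\leq2(kD^{-1/2})^{1/2^{k+1}}.\]
By Markov's Inequality, it now suffices to show that
\begin{equation}\label{eq:removal}
\mu(F)\geq\nu(F)^C-o(1)\quad\hbox{as}\ q\to\infty,
\end{equation}
uniformly over all intersections $F=\bigcap_iF_i$ in which $F_i$ does not depend on $y_i$. We return to the ultraproduct, where we must show that $\mu(F)\geq\nu(F)^C$.

\vspace{7pt}

\emph{Step 3: Labels.}\quad Let $S$ and $S'$ range over the non-empty proper subsets of $V$. Let $\cB_S$ be the $\sigma$-algebra of sets depending only on $y_S$, and let $\cB_S^-:=\bigvee_{S'\subsetneq S}\cB_{S'}$. Enlarge both $(G^V,\mu)$ and $(G^V,\nu)$ by independent uniform variables $\theta_S\in[0,1]$.

We choose $\cB_S$-measurable random variables $X_S\in[0,1]$, starting with the largest sets $S$. Each $X_S$ is to generate a prescribed countable family of sets, and for $S=V\setminus\{i\}$ we prescribe $F_i$. Once $X_S$ is chosen, let $\Psi_S$ be its conditional distribution function given $\cB_S^-$. This is determined by countably many sets from the $\cB_{S'}$ with $S'\subsetneq S$, and we add those sets to the families prescribed for these $S'$. Now put
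\[\omega_S:=(1-\theta_S)\Psi_S(X_S-)+\theta_S\Psi_S(X_S).\]
This variable is uniform on $[0,1]$ and independent of $\cB_S^-$, and together with $\Psi_S$ it determines $X_S$. By induction, $X_S$ is a Borel function of $(\omega_{S'})_{S'\subseteq S}$. So there are Borel sets $W_i$, depending only on the labels $\omega_S$ with $i\notin S$, such that $F_i=\{\omega\in W_i\}$ almost surely for both $\mu$ and $\nu$.

If $\psi$ is a bounded Borel function of mean zero on $[0,1]$, then $h:=\sfE_{\theta_S}\psi(\omega_S)$ is a function of $y_S$ orthogonal to $L^2(\cB_S^-)$. By Fubini's Theorem, it follows that under $\mu$ the label $\omega_S$ is independent of the family $(\omega_{S'})_{S'\not\supseteq S}$. So all the labels are independent under $\mu$. Under $\nu$, we apply~(\ref{eq:box}) and Corollary~\ref{cor:cut} instead, and find that
\begin{equation}\label{eq:indep}
\omega_S\ \hbox{is independent of the family}\ \big(\omega_{S'}:\ S'\not\supseteq S\ \hbox{and}\ S'\not\supseteq V\setminus S\big).
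\end{equation}

\vspace{7pt}

\emph{Step 4: Freeing one label at a time.}\quad Let $\cD$ be a family of the sets $S$ that is closed under passing to non-empty subsets. Let $\lambda_\cD$ be the law in which $(\omega_S)_{S\in\cD}$ is distributed as under $\nu$, and all other labels are uniform and independent of everything else. Let $W:=\bigcap_iW_i$. We claim that if $S$ is maximal in $\cD$ and $\cD':=\cD\setminus\{S\}$, then
\begin{equation}\label{eq:square}
\lambda_{\cD'}(W)\geq\lambda_\cD(W)^2.
\end{equation}

Divide the labels into three groups. Let $\omega^{(1)}$ consist of those indexed by supersets of $S$, let $\omega^{(2)}$ consist of those indexed by supersets of $V\setminus S$, and let $\omega^{(0)}$ consist of the rest. The event $W':=\bigcap_{i\notin S}W_i$ depends only on $(\omega^{(0)},\omega^{(1)})$, and $W'':=\bigcap_{i\in S}W_i$ depends only on $(\omega^{(0)},\omega^{(2)})$.

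The pair $(\omega^{(0)},\omega^{(2)})$ has the same law under $\lambda_\cD$ and $\lambda_{\cD'}$. So does the pair $(\omega^{(0)},\omega^{(1)})$, by~(\ref{eq:indep}) and the maximality of $S$. Hence the conditional probabilities $a$ and $b$ of $W'$ and $W''$ given $\omega^{(0)}$ are the same for both laws. Under $\lambda_{\cD'}$, the group $\omega^{(1)}$ is independent of all other labels. Therefore
\[\lambda_{\cD'}(W)=\sfE\,ab\geq\big(\sfE\min\{a,b\}\big)^2\geq\lambda_\cD(W)^2,\]
which is~(\ref{eq:square}).

When $\cD$ contains all $2^{k+1}-2$ sets, $\lambda_\cD(W)=\nu(F)$. When $\cD$ is empty, $\lambda_\cD(W)=\mu(F)$. Removing the sets one at a time gives $\mu(F)\geq\nu(F)^C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Let $G$ be one of these finite groups, defined over $\bbF_q$. It contains a subgroup $K$ which is a central quotient of $\SL_k(q)$ or $\SL_k(q^2)$, and~(\ref{eq:removal}) passes to such quotients. Let $\rho$ be the law of a uniformly random conjugate of a uniform element of $K$.

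Fix $g\in G$, take $p_0,\dots,p_k\in G$ uniformly, and put $p_{-1}:=p_kg^{-1}$. The substitution $y_l=p_{l-1}^{-1}\kappa_lp_l$ pulls the sets $F_i$ back to $K^V$, and gives $y_0\cdots y_k=(p_{-1}^{-1}\kappa_0\cdots\kappa_kp_{-1})g$. Given $p_{-1}$ and the $\kappa_l$, the tuple $y$ is uniform among those with this product. Apply~(\ref{eq:removal}) in $K$ for each $p$, and average using Jensen's Inequality. The result is
\[\sfE_{\kappa\sim\rho}\,c_E(\kappa g)\geq c_E(g)^C-o(1).\]
Iterating from $g=1$ gives $\sfE_{g\sim\rho^{*\ell}}c_E(g)\geq\alpha^{C^\ell}-o(1)$ for each fixed $\ell$.

Gluck~\cite{Glu93} proved that $|\chi(g)|/\chi(1)=O(q^{-1/2})$ for all $g\neq1$ and all non-trivial irreducible characters $\chi$ of a finite simple group of Lie type over $\bbF_q$. So $\rho$ acts on each non-trivial irreducible representation by a scalar of size $O(q^{-1/2})$. Since $|G|$ is bounded by a fixed power of $q$, the measure $\rho^{*\ell}$ is within $o(1)$ of uniform in total variation, for some $\ell$ depending only on the dimension. Finally, these groups are $D$-quasi-random with $D\to\infty$, so Step 2 above completes the proof.
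\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
We prove equality in the ultraproduct by induction on $k\leq N$, the case $k=1$ being trivial. Regard $F_k$ as a function on $\Gamma^{k-1}$, where $\Gamma=G\times G$. Its arguments are uniformly distributed in both averages.

First suppose that $\|F_k\|_\square=0$. Then the unconditioned average vanishes. For the conditioned one, take uniform $(p_b,p'_b)\in\Gamma$ for $0\leq b<k$ and diagonal matrices $t_1,\dots,t_{k-1}\in G$. Put
\[x_b:=p_{b-1}^{-1}t_bp_b,\qquad y_b:=(p'_{b-1})^{-1}t_b^{-1}p'_b\qquad\hbox{for}\ 1\leq b<k,\]
and $x_k:=p_{k-1}^{-1}p'_0$, $y_k:=(p'_{k-1})^{-1}p_0g$. For each $t$, this is a uniformly random solution of $x_1\cdots x_ky_1\cdots y_k=g$. For $b<k$, the function $F_b$ omits $t_b$. So the conditioned average vanishes by Proposition~\ref{prop:torus} with $J=\{1,\dots,k-1\}$.

By~(\ref{eq:box}) and approximation in $L^2$, it remains to treat $F_k=\psi_1\cdots\psi_{k-1}$, where $\psi_b$ omits $(x_b,y_b)$. Absorb $\psi_b$ into $F_b$, and fix $(x_k,y_k)$. The changes of variable $x_{k-1}\mapsto x_{k-1}x_k$ and $y_{k-1}\mapsto y_{k-1}y_k$ then reduce the assertion to the case of $k-1$ functions.
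\end{proof}

\end{document}
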